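\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{New three-dimensional MRD codes\\ and a norm theorem for maximum $h$-scattered subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Scattered polynomials provide many $\F_{q^n}$-linear MRD codes of length $n$ and dimension $2$ or $n-2$. In the dimensions between, the known examples are the twisted Gabidulin codes and a few monomial codes with $n=7,8$. For every $q=p^e>2$ we construct about $q^7/(36e)$ inequivalent new codes of length $6$ and dimension $3$. We determine exactly which members of the family are MRD. For odd $q$ we prove that, together with the twisted Gabidulin codes, they exhaust the MRD codes with these parameters whose right idealizer contains $\F_{q^3}$. We also attach a determinant to every maximum $h$-scattered subspace and show that, for large $q$, it is a product of norms from proper extensions of $\F_q$. In particular, for $n$ prime and $q$ large, a code of any dimension is MRD if and only if its determinant is the norm of the Moore determinant of a Moore exponent set.
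\end{abstract}

\noindent\textbf{Keywords:} Linearized polynomials; MRD codes; Scattered subspaces; Norm forms.

\section{Introduction}

Let $q=p^e$, with $p$ prime, and let $n,r\ge h+1\ge 2$. An $\F_q$-subspace $U$ of $\F_{q^n}^r$ is \emph{$h$-scattered} if it spans $\F_{q^n}^r$ over $\F_{q^n}$ and meets each $h$-dimensional $\F_{q^n}$-subspace in $\F_q$-dimension at most $h$. Its dimension is then at most $rn/(h+1)$, and $U$ is called \emph{maximum} when equality holds \cite{BL,CMPZu}. We write $\Tr_{q^a/q^b}$ and $\N_{q^a/q^b}$ for the trace and the norm.

Let $\cL_{n,q}$ be the algebra of polynomials $\sum_{i=0}^{n-1}a_iX^{q^i}$ over $\F_{q^n}$, with composition modulo $X^{q^n}-X$. We identify it with $\mathrm{End}_{\F_q}(\F_{q^n})$. By an \emph{$[n,k]$ code} we mean a $k$-dimensional $\F_{q^n}$-subspace $\cC=\la f_1,\dots,f_k\ra$ of $\cL_{n,q}$. It is a \emph{maximum rank distance (MRD) code} if the kernel of each nonzero word has $\F_q$-dimension at most $k-1$. Equivalently,
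\[
U_{\cC}=\{(f_1(x),\dots,f_k(x)):x\in\F_{q^n}\}
\]
is a maximum $(k-1)$-scattered subspace of $\F_{q^n}^k$. A polynomial $f$ is \emph{scattered} when $\la X,f\ra$ is an $[n,2]$ MRD code.

Two codes are \emph{equivalent} if $\cC'=\chi\circ\cC^\rho\circ\psi$, where $\chi,\psi\in\cL_{n,q}$ are invertible and $\rho\in\Aut(\F_{q^n})$ acts on the coefficients. The \emph{left} and \emph{right idealizers} of $\cC$ are
\[
I_L(\cC)=\{\chi\in\cL_{n,q}:\chi\circ\cC\subseteq\cC\},\qquad I_R(\cC)=\{\psi\in\cL_{n,q}:\cC\circ\psi\subseteq\cC\}.
\]
For an MRD code with $k<n$, both are isomorphic to subfields of $\F_{q^n}$ \cite{LTZ1}. In particular $I_L(\cC)=\F_{q^n}X$.

The case $k=2$ has been studied intensively. Besides monomials and Lunardon--Polverino binomials, for even $n$ there are the quadrinomials of Giannoni, Grimaldi, Longobardi and Timpanella \cite{GGLT} and the polynomials that Giannoni \cite{Gi} obtained from irreducible semilinear maps. Classifications are available for $n=5$ \cite{LP} and for exceptional scattered polynomials \cite{BGZ}. Duality carries the examples to $k=n-2$. For $3\le k\le n-3$ the list is much shorter. To our knowledge it consists of the following codes; see \cite[Table~1]{BZZ}.
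\begin{itemize}
\item[$(i)$] The \emph{twisted Gabidulin codes} $\la X+\eta X^{q^{sk}},X^{q^s},\dots,X^{q^{s(k-1)}}\ra$, where $\gcd(s,n)=1$ and $\N_{q^n/q}(\eta)\ne(-1)^{nk}$ \cite{Sh,LTZ2}. We include the Gabidulin codes, which have $\eta=0$.
\item[$(ii)$] The monomial codes $\la X,X^{q^s},X^{q^{3s}}\ra$, with $\gcd(s,n)=1$, and their duals, for $n=7$ and $q$ odd, or $n=8$ and $q\equiv1\pmod 3$ \cite{CMPZh}.
\end{itemize}

For $z,\beta\in\F_{q^6}^*$ consider the $[6,3]$ code
\begin{equation}\label{code}
\cC_{z,\beta}=\big\la\, X+z\beta X^{q^3},\ \ X^{q^2}+z\beta^{q^2}X^{q^5},\ \ X^{q^4}+z\beta^{q^4}X^{q}\,\big\ra .
\end{equation}
Our main result shows that these codes enlarge the list already in the first possible length.

\begin{theorem}\label{main}
Let $z,\beta\in\F_{q^6}^*$.
\begin{itemize}
\item[$(i)$] The code $\cC_{z,\beta}$ is MRD if and only if
\begin{equation}\label{cond}
z\notin\F_{q^2},\qquad \beta^{q^3+1}\notin\F_q,\qquad \N_{q^6/q}(z\beta)\ne1 .
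\end{equation}
\item[$(ii)$] For $q>2$, the family contains at least $q(q^3-1)(q^3-q^2-2q-1)/(36e)$ pairwise inequivalent MRD codes, none of which is equivalent to a twisted Gabidulin code.
\item[$(iii)$] For $q$ odd, every $[6,3]$ MRD code whose right idealizer contains a field of order $q^3$ is equivalent to a twisted Gabidulin code or to a code of the form \eqref{code}.
\end{itemize}
\end{theorem}

The shape of \eqref{code} comes from recent work. Bartoli, Ghiandoni, Giannoni, Marino and Neri \cite{BGGMN} used subspaces of this kind in $\F_{q^6}^r$ for $r\ge5$ coprime to $6$. Their proof rests on the fact that an element of degree at least $5$ over $\F_q$ is not a root of a cubic, so it does not reach $r=3$. Conditions \eqref{cond} are the counterpart of Giannoni's criterion for $r=2$ \cite[Theorem~1.1]{Gi}.

Our second result concerns all parameters. Put $k=h+1$, and let $U\subseteq\F_{q^n}^r$ have $\F_q$-dimension $rn/k$. For $\xi\in\F_{q^n}^k$, let $\Theta_U(\xi)$ be the determinant, in fixed $\F_q$-bases, of the map
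\[
U^k\longrightarrow\F_{q^n}^r,\qquad (u_1,\dots,u_k)\longmapsto \xi_1u_1+\dots+\xi_ku_k .
\]
It is a form of degree $rn$ over $\F_q$ in the $nk$ coordinates of $\xi$. For a code $\cC$ we put $\Theta_\cC=\Theta_{U_\cC}$ if $\dim U_\cC=n$, and $\Theta_\cC=0$ otherwise. The determinant of $\cC_{z,\beta}$ is a norm from $\F_{q^3}$. The constructions in \cite{GN,Gi} also rely on an auxiliary field. At the level of determinants, such a field is always present when $q$ is large.

\begin{theorem}\label{norm}
Let $2\le k\le n-1$, and let $U$ be a maximum $(k-1)$-scattered subspace of $\F_{q^n}^r$.
\begin{itemize}
\item[$(i)$] Every irreducible factor of $\Theta_U$ over $\F_q$ has degree at least $kn$.
\item[$(ii)$] If $q>2(rn)^4$, every such factor is, up to a constant, the norm of an absolutely irreducible polynomial over some $\F_{q^m}$ with $m\ge2$.
\end{itemize}
Moreover, let $n$ be prime and $q>2(kn)^4$. Then an $[n,k]$ code $\cC$ is MRD if and only if
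\begin{equation}\label{moore}
\Theta_\cC(\xi)=c\,\N_{q^n/q}\Big(\det\big(\xi_l^{q^i}\big)_{i\in I,\ 1\le l\le k}\Big)
\end{equation}
for some $c\in\F_q^*$ and some Moore exponent set $I$.
\end{theorem}

Here a $k$-subset $I$ of $\mathbb Z/n\mathbb Z$ is a \emph{Moore exponent set} if the determinant in \eqref{moore} vanishes only when $\xi_1,\dots,\xi_k$ are dependent over $\F_q$ \cite{BZ}. These sets describe the MRD codes spanned by monomials \cite{CMPZh}. The idea of forcing a determinant without zeros to be a norm goes back to Menichetti's work on semifields \cite{Men}. Theorem~\ref{norm} falls short of a classification in prime length: we determine neither the Moore exponent sets nor all the codes with a given determinant.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prel} collects the properties of $\Theta_U$. Parts $(i)$, $(ii)$ and $(iii)$ of Theorem~\ref{main} are proved in Sections~\ref{sec:mrd}, \ref{sec:equiv} and \ref{sec:ideal}, respectively. Section~\ref{sec:nec} contains the proof of Theorem~\ref{norm}.

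\section{Preliminary Results}\label{sec:prel}

Throughout this section $2\le k\le n-1$, $r\ge k$, and $U\subseteq\F_{q^n}^r$ has dimension $u=rn/k$. We call $\xi\in\F_{q^n}^k$ \emph{independent} if its entries are linearly independent over $\F_q$. The following criterion is a restatement of \cite[Lemma~2.1]{Gi}.

\begin{lemma}\label{crit}
The subspace $U$ is maximum $(k-1)$-scattered if and only if $\Theta_U(\xi)\ne0$ for every independent $\xi$.
\end{lemma}

Let $\K$ be the algebraic closure of $\F_q$. Fix an $\F_q$-basis $b_1,\dots,b_n$ of $\F_{q^n}$, and let $Y=(Y_{tl})$ be an $n\times k$ matrix of indeterminates, standing for the coordinates of $\xi_1,\dots,\xi_k$. Thus $\Theta_U\in\F_q[Y]$, and independent tuples correspond to matrices of rank $k$ over $\F_q$. For $i\in\mathbb Z/n\mathbb Z$ put
\[
Z_{il}=\sum_t b_t^{q^i}Y_{tl},\qquad Z_i=(Z_{i1},\dots,Z_{ik}).
\]
Then $\K[Y]=\K[Z]$, and the value of $Z_{il}$ at $\xi$ is $\xi_l^{q^i}$. Let $\varphi$ be the automorphism of $\K[Y]$ that fixes $Y$ and raises constants to the $q$-th power. Its fixed ring is $\F_q[Y]$, and $\varphi(Z_i)=Z_{i+1}$.

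We say that $g\in\K[Y]$ has \emph{weight} $w$ if $g(Y\gamma)=\det(\gamma)^wg(Y)$ for all $\gamma\in\GL(k,\K)$. Such a polynomial is homogeneous of degree $kw$.

\begin{lemma}\label{factors}
Suppose that $\Theta_U\neq0$, and let $g\in\K[Y]$ be a nonconstant factor of $\Theta_U$. Then $g$ has a weight $w\ge1$ and is homogeneous in each $Z_i$. If $w=1$, then $g$ is a constant multiple of $\det(Z_i)_{i\in I}$ for some $k$-subset $I$.
\end{lemma}

\begin{proof}
Let $e_t=(e_{t1},\dots,e_{tr})$, $1\le t\le u$, be a basis of $U$. Multiplying the matrix that defines $\Theta_U$ by $r$ diagonal copies of the invertible matrix $(b_t^{q^i})$, we obtain
\begin{equation}\label{split}
\Theta_U=c\,\det\big(Z_{il}\,e_{ta}^{q^i}\big)_{(i,a),\,(l,t)},\qquad c\in\K^*.
\end{equation}
Hence $\Theta_U$ has weight $u$ and is homogeneous in each $Z_i$. Its factors are then homogeneous in each $Z_i$ as well. The connected group $\GL(k,\K)$ permutes the finitely many irreducible factors up to constants, so it multiplies each of them by a character, that is, by a power of the determinant.

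If $w=1$, then $g$ is multilinear and alternating in the columns of $Z$. So it is a linear combination of maximal minors of $Z$. Distinct minors have distinct degrees in $(Z_0,\dots,Z_{n-1})$, hence only one of them occurs.
\end{proof}

\begin{lemma}\label{low}
If $g\in\F_q[Y]$ has weight $w$ with $1\le w<n$, then $g$ vanishes at some independent $\xi$.
\end{lemma}

\begin{proof}
We may assume $g\ne0$. Then $g$ is a section of $\cO(w)$ on the Grassmannian $G$ of $k$-subspaces of $\F_q^n$. Let $D$ be its zero scheme. The variety $G$ is arithmetically Cohen--Macaulay \cite{Ho}, and its canonical sheaf is $\cO(-n)$. By Serre duality, $H^i(G,\cO(-w))=0$ for all $i$, and $H^i(G,\cO)=0$ for $i>0$. It follows that $H^0(D,\cO_D)=\F_q$ and $H^i(D,\cO_D)=0$ for $i>0$.

By Fulton's trace formula \cite{Fu}, the number $|D(\F_q)|$, read in $\F_q$, is the alternating sum of the traces of Frobenius on the spaces $H^i(D,\cO_D)$. Thus $|D(\F_q)|\equiv1\pmod p$.
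\end{proof}

\begin{lemma}\label{irr}
Let $g\in\F_q[Y]$ be absolutely irreducible, of weight $w$ and degree $\delta$. If $q>2\delta^4$, then $g$ vanishes at some independent $\xi$.
\end{lemma}

\begin{proof}
Let $Y'$ consist of the first $k$ rows of $Y$, and $Y''$ of the others. Let $g_0(Y'')$ be obtained from $g$ by setting $Y'$ equal to the identity matrix. Then $g(Y)=\det(Y')^w\,g_0(Y''Y'^{-1})$.

If $g_0$ is constant, any matrix of rank $k$ with $\det Y'=0$ is a zero of $g$. Otherwise $g_0$ is absolutely irreducible, because it is associated to $g$ in the ring $\K[Y][1/\det Y']=\K[Y''Y'^{-1}][Y',1/\det Y']$. By \cite[Theorem~5.4]{CM}, an absolutely irreducible polynomial over $\F_q$ of degree at most $\delta$ has a zero over $\F_q$ when $q>2\delta^4$. A zero of $g_0$ gives a zero of $g$ of rank $k$.
\end{proof}

\section{Proof of Theorem \ref{main}$(i)$}\label{sec:mrd}

In Sections \ref{sec:mrd}--\ref{sec:ideal} we take $n=6$ and $k=3$. We write $\bar x=x^{q^3}$ and
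\[
\Phi(x)=\beta\bar x,\qquad B=\beta\bar\beta\in\F_{q^3}^*.
\]
The map $\Phi$ satisfies $\Phi(\lambda x)=\lambda^q\Phi(x)$ for $\lambda\in\F_{q^2}$, and $\Phi^2$ is multiplication by $B$. The words of $\cC_{z,\beta}$ are the maps
\[
w_f=f+z\,(f\circ\Phi),
\]
where $f$ ranges over the $\F_{q^2}$-linear maps of $\F_{q^6}$. The word $w_f$ is zero only for $f=0$. In this section, \emph{line} and \emph{plane} mean $\F_{q^2}$-subspaces of $\F_{q^6}$ of dimension $1$ and $2$.

\subsection{Sufficiency}

\begin{prop}\label{suff}
If \eqref{cond} holds, then $\cC_{z,\beta}$ is MRD.
\end{prop}

\begin{proof}
Both $z$ and $B$ generate $\F_{q^6}$ over $\F_{q^2}$. Hence no line or plane is invariant under multiplication by $z$, and none is invariant under $\Phi$. Let $f\ne0$ and $S=\ker w_f$. We show that $\dim_{\F_q}S\le2$, according to the rank of $f$ over $\F_{q^2}$.

\smallskip
\noindent\textbf{Case 1:} $f$ has rank $1$. For $x\in S$ we have $f(x)=-zf(\Phi(x))\in\im f\cap z\im f=\{0\}$. So $S$ is the intersection of the distinct planes $\ker f$ and $\Phi^{-1}(\ker f)$, which is a line.

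\smallskip
\noindent\textbf{Case 2:} $f$ has rank $2$. Then $L=\im f\cap z\im f$ is a line, and $S$ lies in both of the planes
\[
H=\{x: f(x)\in L\},\qquad H'=\{x: zf(\Phi(x))\in L\}.
\]
If $H\ne H'$, we are done. If $H=H'$, then $w_f$ maps $H$ into $L$. The line $\ker f$ lies in $H$ and is not $\Phi$-invariant, so $w_f(\ker f)=zf(\Phi(\ker f))$ is a line. Hence $w_f(H)=L$, and $\dim_{\F_q}S=4-2=2$.

\smallskip
\noindent\textbf{Case 3:} $f$ has rank $3$. Let $A$ be the $\F_{q^2}$-linear map $x\mapsto f^{-1}(-zf(x))$. Then $S$ is the set of fixed vectors of the semilinear map $A\Phi$. Fixed vectors that are independent over $\F_q$ are independent over $\F_{q^2}$. So, if $\dim_{\F_q}S\ge3$, the $\F_{q^2}$-linear map $(A\Phi)^2$ is the identity. However,
\[
\det\big((A\Phi)^2\big)=(\det A)^{q+1}\det(\Phi^2)=\N_{q^6/q}(z)\,\N_{q^3/q}(B)=\N_{q^6/q}(z\beta)\ne1.\qedhere
\]
\end{proof}

\subsection{Necessity}

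Let $E$ be the $3\times3$ matrix with rows $Z_0,Z_2,Z_4$, and let $O$ be the one with rows $Z_1,Z_3,Z_5$. Put $D_0=\diag(z,z^{q^2},z^{q^4})$, $D_1=\diag(z^q,z^{q^3},z^{q^5})$, and
\[
g(t)=\det\begin{pmatrix}E&tD_0E\\ D_1O&O\end{pmatrix}=g_0+g_1t+g_2t^2+g_3t^3 .
\]

\begin{lemma}\label{cubic}
The coefficients $g_j$ belong to $\F_q[Y]$ and have weight $2$, and $g_3=-\N_{q^6/q}(z)\,g_0$. Up to a nonzero constant,
\[
\Theta_{\cC_{z,\beta}}=g(B)\,g(B^q)\,g(B^{q^2}).
\]
\end{lemma}

\begin{proof}
The claim on the weight is clear, and $g_0=\det E\det O$, while $g_3=-\det(D_0E)\det(D_1O)$. By scaling rows and columns we see that
\begin{equation}\label{scal}
\det\begin{pmatrix}E&aD_0E\\ bD_1O&O\end{pmatrix}=g(ab).
\end{equation}
The automorphism $\varphi$ interchanges $(E,D_0E)$ and $(O,D_1O)$, up to a cyclic permutation of three rows. Swapping the two block rows and the two block columns, and using \eqref{scal}, we get $\varphi(g_j)=g_j$.

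Now multiply the matrix in \eqref{split} on the right by inverses of Moore matrices, so that its columns correspond to the conjugates $x_l^{q^j}$ of three unknowns $x_1,x_2,x_3\in\F_{q^6}$. The matrix splits into three blocks of size $6$. For $j\in\{0,2,4\}$, the block on the columns $x_l^{q^j},x_l^{q^{j+3}}$ is the matrix in \eqref{scal} with $a=\beta^{q^j}$ and $b=\beta^{q^{j+3}}$. Its determinant is $g(B^{q^j})$.
\end{proof}

\begin{prop}
If $\cC_{z,\beta}$ is MRD, then \eqref{cond} holds.
\end{prop}

\begin{proof}
If $z\in\F_{q^2}$ and $f=\Tr_{q^6/q^2}$, then $w_f$ takes values in $\F_{q^2}$, so its kernel has dimension at least $4$.

If $B\in\F_q$, write $B=c^{q+1}$ with $c\in\F_{q^2}$. Then $c^{-1}\Phi$ is a semilinear involution, so it fixes an $\F_{q^2}$-basis of $\F_{q^6}$. In particular there is a $\Phi$-invariant plane. If $f$ has this plane as its kernel, then $w_f$ vanishes on it.

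Finally, suppose that $B\notin\F_q$ and $\N_{q^6/q}(z\beta)=1$. The minimal polynomial of $B$ gives $B^3\in\N_{q^3/q}(B)+\F_qB+\F_qB^2$. Hence
\[
1-\N_{q^6/q}(z)B^3\in\F_qB+\F_qB^2 .
\]
By Lemma~\ref{cubic}, $g(B)=g'B+g''B^2$, where $g',g''\in\F_q[Y]$ have weight $2$. Let $Q$ be an anisotropic binary quadratic form over $\F_q$. Then $Q(g',g'')$ has weight $4<6$, so by Lemma~\ref{low} it vanishes at an independent $\xi$. Both $g'$ and $g''$ vanish there, and therefore so does $\Theta_{\cC_{z,\beta}}$. By Lemma~\ref{crit} the code is not MRD.
\end{proof}

This proves Theorem~\ref{main}$(i)$. We record a consequence in higher dimension. For $r\ge5$ coprime to $6$ it is contained in \cite{BGGMN}. For $r=4$, the proof of existence for general $q$ in that paper is by counting and gives no explicit subspace.

\begin{cor}
Let $q>2$, $r\ge4$ and $z\in\F_{q^6}\setminus\F_{q^2}$. Put $R=\F_{q^2}\otimes_{\F_q}\F_{q^r}$, and let $x\mapsto\bar x$ act on the first factor. Choose $\beta\in R$ such that $B=\beta\bar\beta\in\F_{q^r}$ has degree at least $4$ over $\F_q$. Then $\{x+z\beta\bar x:x\in R\}$ is a maximum $2$-scattered subspace of $\F_{q^6}\otimes_{\F_q}\F_{q^r}\cong\F_{q^6}^r$.
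\end{cor}

\begin{proof}
The subspace has dimension $2r$, since $z\notin\F_{q^2}$. Let $\xi$ be independent. As $q>2$, there is $\beta'\in\F_{q^6}^*$ such that $(z,\beta')$ satisfies \eqref{cond}. By Proposition~\ref{suff} and Lemma~\ref{cubic}, the value of $g(t)$ at $\xi$ is a nonzero polynomial of degree at most $3$ in $\F_q[t]$. So it does not vanish at $B$.

The map $(u_l)\mapsto\sum\xi_lu_l$ is $\F_{q^r}$-linear. After extending scalars from $\F_{q^r}$ to $\K$, it has the matrix in \eqref{scal} with $ab=B$. Hence it is bijective, and Lemma~\ref{crit} applies.
\end{proof}

\section{Equivalence issue}\label{sec:equiv}

Suppose that two $[6,3]$ MRD codes satisfy $\cC'=\chi\circ\cC^\rho\circ\psi$. Then $\chi$ normalizes the common left idealizer $\F_{q^6}X$, so $\chi=aX^{q^i}$. After changing $\rho$ and $\psi$ we may therefore assume that
\begin{equation}\label{equiv}
\cC'=\cC^\rho\circ\psi .
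\end{equation}
Denote the generators in \eqref{code} by $w_i=X^{q^i}+z\beta^{q^i}X^{q^{i+3}}$, for $i\in\{0,2,4\}$.

\begin{prop}\label{notTG}
If \eqref{cond} holds and $z^{q+1}\notin\F_{q^3}$, then $\cC_{z,\beta}$ is not equivalent to a twisted Gabidulin code.
\end{prop}

\begin{proof}
By \eqref{equiv}, the dimension of $\cC\cap(X^q\circ\cC)$ is invariant under equivalence. It is positive for a twisted Gabidulin $[6,3]$ code, since $s\equiv\pm1\pmod 6$.

Both $\cC_{z,\beta}$ and $X^q\circ\cC_{z,\beta}$ have one generator in each of the three independent spaces $\la X^{q^i},X^{q^{i+3}}\ra$. These are $w_i$ and $X^q\circ w_{i+2}=z^q\beta^{q^{i+3}}X^{q^i}+X^{q^{i+3}}$. They are proportional only if $z^{q+1}B^{q^i}=1$, which is excluded. So the intersection is zero.
\end{proof}

\begin{lemma}\label{mobius}
Let $(z,\beta)$ and $(z',\beta')$ satisfy \eqref{cond}, and put $B'=\beta'\bar\beta'$. Suppose that $\cC_{z',\beta'}=\cC_{z,\beta}\circ\psi$ for an invertible $\psi=aX+bX^{q^3}$. Then, for some $c\in\F_{q^2}^*$,
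\[
(z',B')=\big(cz,\ B/c^{q+1}\big)\qquad\text{or}\qquad (z',B')=\big(c/z,\ 1/(c^{q+1}B)\big).
\]
\end{lemma}

\begin{proof}
The polynomial $w_i\circ\psi$ is proportional to the corresponding generator of $\cC_{z',\beta'}$. Consider the M\"obius transformations
\[
\mu(t)=\frac{\bar at+b}{\bar bt+a},\qquad \nu(t)=\frac{\mu(\beta t)}{\beta'} .
\]
Comparing coefficients, we find $\nu(z^{q^i})=z'^{\,q^i}$ for $i=0,2,4$. The three points $z^{q^i}$ are distinct, so $\nu$ is defined over $\F_{q^2}$.

Let $\bar\mu$ and $\bar\nu$ be obtained by applying $x\mapsto\bar x$ to the coefficients, and let $\iota_B(t)=1/(Bt)$. The identity $\bar\mu(1/t)=1/\mu(t)$ becomes
\begin{equation}\label{inv}
\bar\nu\circ\iota_B=\iota_{B'}\circ\nu .
\end{equation}
Raising coefficients to the power $q^2$, we obtain the same relation with $B^{q^2}$ and $B'^{\,q^2}$. Together, the two relations show that $\nu$ conjugates multiplication by $B^{1-q^2}$ into multiplication by $B'^{\,1-q^2}$. Neither factor is $1$, so $\nu$ preserves $\{0,\infty\}$. Thus $\nu(t)=ct$ or $\nu(t)=c/t$ with $c\in\F_{q^2}^*$, and \eqref{inv} gives $B'$.
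\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
The right idealizer of an MRD code $\cC_{z,\beta}$ is a field, and $\F_{q^3}X$ is its only subfield of order $q^3$. Hence, if \eqref{equiv} holds for two such codes, $\psi$ normalizes $\F_{q^3}X$. So $\psi=X^{q^i}\circ(aX+bX^{q^3})$ with $i\in\{0,2,4\}$. Moreover,
\[
\cC_{z,\beta}^{\,\rho}=\cC_{z^\rho,\beta^\rho},\qquad \cC_{z,\beta}\circ X^{q^i}=\cC_{z,\beta^{q^{6-i}}} .
\]
By Lemma~\ref{mobius}, one equivalence class accounts for at most $6e\cdot3\cdot2(q^2-1)$ pairs $(z,B)$.

There are $(q^3-1)(q^3-q)$ elements $z\in\F_{q^6}^*$ with $z^{q+1}\notin\F_{q^3}$, and none lies in $\F_{q^2}$. For each of them, at least $(q^3-q)-(q^2+q+1)$ elements $B\in\F_{q^3}\setminus\F_q$ satisfy $\N_{q^6/q}(z)\N_{q^3/q}(B)\ne1$. Each such $B$ has the form $\beta\bar\beta$. Dividing the number of these pairs by $36e(q^2-1)$ and applying Propositions~\ref{suff} and~\ref{notTG}, we obtain the statement.
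\end{proof}

\section{Codes whose right idealizer contains $\F_{q^3}$}\label{sec:ideal}

In this section $q$ is odd. We encode the $3$-dimensional $\F_q$-subspaces of $\F_{q^6}$ by $2\times2\times2$ tensors. The underlying link between principal minors of $3\times3$ matrices and Cayley's hyperdeterminant is well known; see for instance \cite{HS}.

For $j\in\mathbb Z/3\mathbb Z$ let $W_j=\la X^{q^j},X^{q^{j+3}}\ra_\K$, regarded as a space of maps $\F_{q^6}\to\K$. On $W_0\times W_1\times W_2$ define
\[
\sigma(v_0,v_1,v_2)=(v_2^q,v_0^q,v_1^q).
\]
A \emph{cube} is a $\K$-trilinear form $T$ on $W_0\times W_1\times W_2$. Its \emph{conjugate} $\sigma T$ is defined by $(\sigma T)(\sigma v)=T(v)^q$, and $T$ is \emph{rational} if $\sigma T=T$. If $S\subseteq\F_{q^6}$ has $\F_q$-basis $x_1,x_2,x_3$, then
\[
T_S(v)=\det\big(v_j(x_l)\big)_{j,l}
\]
is a rational cube.

Let $a,b:\F_{q^6}\to\F_{q^3}$ be coordinates over $\F_{q^3}$, and put $v_j=t_ja^{q^j}+b^{q^j}$. The rational cubes are then the polynomials
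\[
\varepsilon\, t_0t_1t_2+\sum_j\big(\gamma^{q^j}t_{j+1}t_{j+2}-\alpha^{q^j}t_j\big)+d,\qquad \varepsilon,d\in\F_q,\quad \alpha,\gamma\in\F_{q^3}.
\]
They form an $\F_q$-space of dimension $8$.

Let $\Delta(T)$ be the hyperdeterminant of $T$ \cite[Chapter~14]{GKZ}. If $T$ is viewed as a pencil of $2\times2$ matrices, $\Delta(T)$ is the discriminant of its determinant. It is a quartic form over $\F_q$ on the rational cubes. A change of $(a,b)$ multiplies it by a nonzero square of $\F_q$.

\begin{lemma}\label{square}
If $T\ne0$ is rational and $\Delta(T)$ is a square in $\F_q$, possibly zero, then $T$ is a nonzero multiple of some $T_S$.
\end{lemma}

\begin{proof}
Substituting $t_j=t^{q^j}$ in $T$ gives a nonzero polynomial of degree less than $q^3$. So we can choose the coordinate $a$ with $\varepsilon=T(a,a^q,a^{q^2})\ne0$. After scaling $T$ and replacing $b$ by $b-\gamma a$, we have
\[
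T=t_0t_1t_2-\sum_j\alpha^{q^j}t_j+d,\qquad \Delta(T)=d^2-4\N_{q^3/q}(\alpha).
\]
For $\lambda,\mu\in\F_{q^3}$, let $S$ be defined by $b=\lambda a^q+\mu a^{q^2}$. Then $T_S$ is a nonzero multiple of
\[
\det\begin{pmatrix}t_0&\lambda&\mu\\ \mu^q&t_1&\lambda^q\\ \lambda^{q^2}&\mu^{q^2}&t_2\end{pmatrix}
=t_0t_1t_2-\sum_j(\lambda^q\mu^{q^2})^{q^j}t_j+\N_{q^3/q}(\lambda)+\N_{q^3/q}(\mu).
\]
If $\alpha=0$, take $\mu=0$ and $\lambda$ of norm $d$. Otherwise, by hypothesis, $y^2-dy+\N_{q^3/q}(\alpha)$ has a root in $\F_q^*$. Take $\lambda$ with this norm, and define $\mu$ by $\lambda^q\mu^{q^2}=\alpha$.
\end{proof}

We need the standard description of degenerate cubes, which follows from the Kronecker normal forms of $2\times2$ pencils. We have $\Delta(T)=0$ exactly when $T$ has a singular point in $\mathbb P(W_0)\times\mathbb P(W_1)\times\mathbb P(W_2)$. In that case $T$ either has a linear factor, or has a unique singular point $P$.

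In the latter case, in affine coordinates centred at $P$, we have $T=\varepsilon t_0t_1t_2+\sum_j c_jt_{j+1}t_{j+2}$ with $c_0c_1c_2\ne0$. Expanding $\Delta$ in these coordinates gives, for every cube $T'$,
\begin{equation}\label{tangent}
\Delta(T+yT')\equiv 4c_0c_1c_2\,T'(P)\,y\pmod{y^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}$(iii)$]
Let $\cC$ be such a code. All structures of $\F_{q^3}$-space on $\F_q^6$ are isomorphic, so up to equivalence $\F_{q^3}X\subseteq I_R(\cC)$. Then $\cC$ is the direct sum of its intersections with the $W_j$. None of these has dimension $2$, because $X^{q^j}+X^{q^{j+3}}$ has a kernel of dimension $3$. Hence $\cC=\la v_0,v_1,v_2\ra$ with $v_j\in W_j$. Put $v=(v_0,v_1,v_2)$. The MRD property says that $T_S(v)\ne0$ for all $S$.

Since $\sigma^6v=v$, we have $T(v)\in\F_{q^6}$ for each rational $T$. So there is a $2$-dimensional $\F_q$-space $\mathcal P$ of rational cubes vanishing at $v$. By Lemma~\ref{square}, $\Delta$ takes only nonsquare values on $\mathcal P\setminus\{0\}$.

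If the binary quartic $\Delta|_{\mathcal P}$ had distinct roots, then $y^2=\Delta|_{\mathcal P}$ would be a smooth curve of genus one without rational points, against the Hasse bound. So it has a multiple root. This root is not rational, and its conjugates are multiple roots too, so it has degree $2$. We obtain independent cubes $T_+,T_-\in\mathcal P\otimes\F_{q^2}$, interchanged by $\sigma$, with
\begin{equation}\label{double}
T_\pm(v)=0,\qquad \Delta(T_++yT_-)\equiv0\pmod{y^2}.
\end{equation}

Any point $P$ of $\mathbb P(W_0)\times\mathbb P(W_1)\times\mathbb P(W_2)$ fixed by $\sigma^2$ has the form $(\omega,\omega^{q^4},\omega^{q^2})$, where $\omega$ is a nonzero $\F_{q^3}$-linear map of $\F_{q^6}$. If $\omega$ is not invertible, it is a multiple of a map into $\F_{q^3}$, and $\sigma P=P$. If $\omega$ is invertible, we may replace $\cC$ by $\cC\circ\omega^{-1}$ and assume that
\begin{equation}\label{nodes}
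P=(X,X^{q^4},X^{q^2}),\qquad \sigma P=(X^{q^3},X^q,X^{q^5}).
\end{equation}

\noindent\textbf{Case 1:} $T_+$ has a linear factor. The map $\sigma^2$ fixes $T_+$ and permutes the $W_j$ cyclically, so $T_+$ is a product of three linear forms. Their kernels form a point $P$ fixed by $\sigma^2$. As $T_+(v)=0$, some $v_j$ is proportional to a component of $P$. The kernel of $v_j$ has dimension at most $2$, so $\omega$ is invertible and we may assume \eqref{nodes}.

Thus $\cC$ contains $X^{q^i}$ for some even $i$. From $T_-(v)=0$, it also contains $X^{q^{i'}}$ for some odd $i'$. These lie in different spaces $W_j$, so $i'\equiv i\pm1\pmod6$. After composing with a power of $X^q$, we get $\cC=\la X^q,X^{q^2},\lambda X+\mu X^{q^3}\ra$. This MRD code is equivalent to a twisted Gabidulin code.

\smallskip
\noindent\textbf{Case 2:} $T_+$ has a unique singular point $P$. Then $\sigma^2P=P$, and $\sigma P$ is the singular point of $T_-$. If $\sigma P=P$, every cube of $\mathcal P$ would be singular at $P$, and $\Delta$ would vanish on $\mathcal P$. So we may assume \eqref{nodes}. By \eqref{tangent} and \eqref{double} we have $T_-(P)=0$, and by conjugation $T_+(\sigma P)=0$.

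Write the elements of the three spaces as $s_iX^{q^i}+t_iX^{q^{i+3}}$, with $i\in\{0,2,4\}$ read modulo $6$. The conditions at $P$ and $\sigma P$ give
\[
T_+=\sum_i c_i\,s_it_{i+2}t_{i+4},\qquad T_-=\sum_i c_i'\,t_is_{i+2}s_{i+4},
\]
with all $c_i,c'_i$ nonzero. Now let $s_i,t_i\in\F_{q^6}$ be the coordinates of $v$. If one $t_i$ is zero, then $T_+(v)=0$ forces a second one to vanish, and $T_-(v)=0$ forces the third. The same holds for the $s_i$. In either case $\cC$ would contain $\Tr_{q^6/q^2}$ or its $q$-th power, which is impossible.

So we may take $s_i=1$ and $t_i\ne0$ for all $i$. The point $(t_0:t_2:t_4)$ lies on the irreducible conic $\sum c_it_{i+2}t_{i+4}=0$ and on the line $\sum c_i't_i=0$. These have at most two common points, which are permuted by
\[
\sigma^2:(t_0:t_2:t_4)\longmapsto(t_4^{q^2}:t_0^{q^2}:t_2^{q^2}).
\]
Our point is fixed by the third power of this map, hence by the map itself. Therefore $t_{i+2}=\kappa\, t_i^{q^2}$ for all $i$ and some $\kappa\in\F_{q^6}^*$, and necessarily $\N_{q^6/q^2}(\kappa)=1$. Write $\kappa=z^{1-q^2}$ and put $\beta=t_0/z$. Then $t_i=z\beta^{q^i}$, that is, $\cC=\cC_{z,\beta}$.
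\end{proof}

\section{Necessary conditions}\label{sec:nec}

We return to arbitrary $n$, $k$ and $r$.

\begin{proof}[Proof of Theorem \ref{norm}]
Let $F$ be an irreducible factor of $\Theta_U$ in $\F_q[Y]$. By Lemma~\ref{crit}, it has no independent zero. By Lemmas~\ref{factors} and~\ref{low}, its weight is at least $n$. This proves $(i)$.

If $q>2(rn)^4$, then $F$ is not absolutely irreducible, by Lemma~\ref{irr}. Its irreducible factors over $\K$ form a single orbit under $\varphi$, so
\[
F=c\prod_{j=0}^{m-1}\varphi^j(g),
\]
where $m\ge2$ and $g\in\F_{q^m}[Y]$ is absolutely irreducible. This proves $(ii)$.

Now let $\cC$ be an $[n,k]$ MRD code, with $q>2(kn)^4$. The form $\Theta_\cC$ has degree $kn$, so by $(i)$ it is irreducible over $\F_q$, and we may take $F=\Theta_\cC$. If $g$ has weight $w$, then $mw=n$. When $n$ is prime, this forces $m=n$ and $w=1$. By Lemma~\ref{factors}, $g$ is a multiple of $\det(Z_i)_{i\in I}$ for some $I$, whence
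\[
\Theta_\cC=c'\prod_{j=0}^{n-1}\det(Z_{i+j})_{i\in I}.
\]
The product is fixed by $\varphi$, so $c'\in\F_q^*$. Evaluating at $\xi$ gives \eqref{moore}, and $I$ is a Moore exponent set by Lemma~\ref{crit}. Conversely, by the same lemma, any code that satisfies \eqref{moore} for a Moore exponent set is MRD.
\end{proof}

For $k=2$ this gives a test for scattered polynomials.

\begin{cor}
Let $n$ be an odd prime and $q>32n^4$. A polynomial $f\in\cL_{n,q}$ is scattered if and only if there are $c\in\F_q^*$ and $1\le s\le n-1$ such that
\[
\det\nolimits_{\F_q}\big(y\mapsto f(xy)-xf(y)\big)=c\,\N_{q^n/q}(x^{q^s}-x)\qquad\text{for all }x\in\F_{q^n}.
\]
\end{cor}

\begin{proof}
Let $U=\{(y,f(y)):y\in\F_{q^n}\}$. Eliminating the first unknown shows that the left-hand side is a nonzero constant times $\Theta_U(1,x)$. If $f$ is scattered, apply Theorem~\ref{norm} and translate $I$ to $\{0,s\}$. Conversely, the identity gives $\Theta_U(1,x)\ne0$ for all $x\notin\F_q$. Every independent pair is a multiple of such a pair $(1,x)$, so Lemma~\ref{crit} applies.
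\end{proof}

We close with two problems that our results leave open.

\begin{question}
\textnormal{Let $q$ be large. Is every $[6,3]$ MRD code equivalent to a twisted Gabidulin code or to a code $\cC_{z,\beta}$? For $n$ prime, is every code that satisfies \eqref{moore} with $I=\{0,1,\dots,k-1\}$ equivalent to a twisted Gabidulin code?}
\end{question}

\end{document}
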